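\documentclass[twoside,a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\begin{document}

\title{\bf On the Quasi-local Energy and a Sharp Penrose Inequality for a Class of $F(R)$ Black Hole Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cognola, Gorbunova, Sebastiani and Zerbini proposed, and checked on examples, that the energy of a static $F(R)$ black hole is proportional to its constant of integration. Their derivation applies when the Ricci scalar does not depend on that constant. All such solutions are determined, in any dimension $D\geq4$ and for spherical, flat and hyperbolic horizons, and the proposal is proved for all of them. For non constant curvature, the energy is extended to an explicit quasi-local quantity on dynamical symmetric space-times with matter. We then find exactly those models in which the static black hole has the least energy at given Wald entropy, and show that in these models it is the only static symmetric black hole with its asymptotics. For spherical horizons there is a critical coupling, which is obtained in closed form for every $D$. The Clifton-Barrow black hole of $R^{1+\delta}$ gravity minimizes the energy if and only if $11\delta^2+8\delta-4\geq0$. Otherwise the energy is unbounded from below at every fixed entropy, even in a range of $\delta$ where its second variation is positive.
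\end{abstract}

PACS: 04.50.Kd; 04.70.Dy; 04.20.Cv

\section{Introduction}

Gravitational models whose Lagrangian is a function $F(R)$ of the Ricci scalar are widely used to describe inflation and dark energy \cite{review}. Besides Schwarzschild-(anti-)de Sitter, they admit static black holes of non constant curvature \cite{CB,SZ}. These are neither asymptotically flat nor asymptotically (anti-)de Sitter, so the usual definitions of mass, and the positivity theorems which justify them, are not available.

It is useful to recall the situation in General Relativity (GR). On a spherically symmetric space-time with areal radius $r$, the Misner-Sharp energy
\begin{equation}
E_{MS}=\frac{r}{2G}\left(1-g^{\mu\nu}\partial_\mu r\,\partial_\nu r\right)
\end{equation}
has three properties \cite{H}. On the Schwarzschild solution it is the constant of integration and obeys the First Law. It is defined on every sphere of a dynamical space-time. Finally, under the dominant energy condition, it satisfies the Penrose inequality: outside a marginal sphere it is at least the mass of the static black hole with the same entropy.

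For $F(R)$ gravity the first property was addressed by Cognola, Gorbunova, Sebastiani and Zerbini \cite{CGSZ}. They defined the energy by $dE_K=T_K\,dS_W$, with $T_K$ the Killing temperature and $S_W$ the Wald entropy \cite{wald}. They found $E_K$ proportional to the constant of integration $C$ for three families: constant curvature, Clifton-Barrow and a $1/R$ model. Their general formula identifies the change of $F'(R)$ from one horizon to the next with its radial change in a single solution. This is legitimate when $R(r)$ does not depend on $C$, as in the three examples. Concerning the second property, the generalized Misner-Sharp energy of Ref.~\cite{Cai} (see also \cite{Zhang}) requires an integrability condition and contains an integral, which was evaluated there for cosmological and constant curvature metrics.

The third property is understood in the constant curvature case, through the equivalence with an Einstein-scalar theory. In anti-de Sitter space the Penrose inequality fails for some scalar potentials \cite{Folk}. Engelhardt and Nally \cite{EN} have recently proved it in spherical symmetry when a weak version of the Boucher-Townsend superpotential \cite{BT} exists, and have sketched a converse. Mixed boundary conditions are treated in Ref.~\cite{HY}. In all these results the scalar tends to a critical point of its potential, which excludes the Clifton-Barrow and $1/R$ solutions. For the former, static perturbations and the static phase space have been studied \cite{CB,Clifton,CBD}, but we know of no energy inequality.

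In this paper we settle all three questions for the solutions of non constant curvature with $R(r)$ independent of $C$. The corresponding models turn out to be labelled by a dimensionless number $a$, a coupling $\lambda$ and the curvature $k=1,0,-1$ of the horizon. Our main result is that the Penrose inequality always holds for $k\leq0$, while for $k=1$ it holds if and only if
\begin{equation}
\lambda\geq0\,,\qquad a_*^2\leq a^2<1\,,\qquad
a_*^2=\begin{cases}4/5\,,&D=4\,,\\ (11-D)/9\,,&5\leq D\leq 8\,,\\ 1/(D-5)\,,&D\geq8\,.\end{cases}
\label{main}
\end{equation}
The idea of relating the inequality to a superpotential comes from Refs.~\cite{Folk,EN,BT}. What is new here is a change of variables which makes it applicable to a running scalar, and the exact solution of the resulting existence problem.

Section {\bf 2} contains the field equations. In Section {\bf 3} the static solutions are classified and their energy is computed. The quasi-local energy is introduced in Section {\bf 4}, where topological black holes are treated, and spherical ones are the subject of Section {\bf 5}. Sections {\bf 6} and {\bf 7} deal with the examples of Ref.~\cite{CGSZ}, and Section {\bf 8} concludes. The superpotential and the uniqueness of the static solution are discussed in two Appendices.

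\section{$F(R)$ modified gravity in $D$ dimensions}

Let $D=n+2$, $n\geq2$. With $\phi=F'(R)>0$ and $V(\phi)=R\phi-F(R)$, the action is
\begin{equation}
I=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\,\left[\phi R-V(\phi)\right]+I_{\rm matter}\,.
\label{action}
\end{equation}
Conversely, $V$ determines $F$ through $R=V'(\phi)$ on any interval where $V''\neq0$. We consider warped products of a two-dimensional normal space with a compact $n$-manifold of constant curvature $k$, metric $d\Omega_k^2$ and volume $\Omega_k$. The areal radius is $r$, and $\bar k=(n-1)k$. Having fixed a unit of length, we introduce the Einstein frame variables
\begin{equation}
\tilde g_{\mu\nu}=\phi^{2/n}g_{\mu\nu}\,,\quad \rho=r\phi^{1/n}\,,\quad s=\ln\rho\,,\quad
\psi=\frac{\sqrt{n+1}}{n}\ln\phi\,,\quad U(\psi)=\frac{V}{n\,\phi^{(n+2)/n}}\,.
\end{equation}
The Wald entropy is then $S_W=\Omega_k\rho^n/4G$ \cite{JKM}, and the field equations take the standard form
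\begin{equation}
\tilde G_{\mu\nu}=n\left[\partial_\mu\psi\,\partial_\nu\psi-\frac12\tilde g_{\mu\nu}\left((\partial\psi)^2+U\right)+\tau_{\mu\nu}\right],\qquad
\tau_{\mu\nu}=\frac{8\pi G}{n\phi}T_{\mu\nu}\,.
\end{equation}
Write the normal part of $\tilde g$ as $-2e^{\sigma}dx^+dx^-$ and put $\chi=\tilde g^{\mu\nu}\partial_\mu\rho\,\partial_\nu\rho=-2e^{-\sigma}\partial_+\rho\,\partial_-\rho$. The normal components of the equations are
\begin{align}
\partial_\pm\left(e^{-\sigma}\partial_\pm\rho\right)&=-\rho\, e^{-\sigma}\left[(\partial_\pm\psi)^2+\tau_{\pm\pm}\right],\label{ray}\\
\partial_+\partial_-\rho&=\rho\,\tau_{+-}-\frac{e^\sigma}{2\rho}\left[\bar k-(n-1)\chi-\rho^2U\right].
\end{align}
In the untrapped region, $\partial_+\rho>0>\partial_-\rho$, they give
\begin{equation}
\partial_\pm\chi=\left[\bar k-(n-1)\chi-\rho^2U\right]\partial_\pm s-\chi\frac{(\partial_\pm\psi)^2}{\partial_\pm s}-J_\pm\,,
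\label{dchi}
\end{equation}
where $J_\pm=2\rho e^{-\sigma}(\tau_{+-}\partial_\pm\rho-\tau_{\pm\pm}\partial_\mp\rho)$. We assume that the matter tensor $T_{\mu\nu}$ obeys the dominant energy condition, so that $J_+\geq0\geq J_-$.

Given two constants $a$ and $\psi_0$, to be fixed later, we define
\begin{equation}
u=\psi-\psi_0-as\,,\quad y=e^{2au}\chi\,,\quad Q(u,\rho)=e^{2au}\left(\bar k-\rho^2U\right),\quad \omega=\sqrt{n-1+a^2}\,.
\label{def}
\end{equation}
The factor $e^{2au}$ absorbs the cross term in $(\partial_\pm u+a\,\partial_\pm s)^2$, and Eq.~(\ref{dchi}) becomes
\begin{equation}
\partial_\pm y=(Q-\omega^2y)\,\partial_\pm s-y\frac{(\partial_\pm u)^2}{\partial_\pm s}-e^{2au}J_\pm\,.
\label{dy}
\end{equation}

A symmetric surface with $\chi=0$ will be called marginal. On it the Wald entropy is stationary in a null direction, as in Ref.~\cite{FN}; sections of a Killing horizon are examples. By an {\em exterior curve} we mean a spacelike or null curve in the normal space, with $dx^+\geq0\geq dx^-$, which starts from a marginal surface $\rho=\rho_H$ and then stays in the untrapped region. Along it $s$ increases, and a dot will denote $d/ds$. The weights $\dot x^\pm\partial_\pm s$ are non negative and add up to one, and $\dot u$ is the corresponding average of $\partial_\pm u/\partial_\pm s$. By convexity of the square,
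\begin{equation}
\dot y\leq Q-(\omega^2+\dot u^2)\,y\,.
\label{key}
\end{equation}
On a time-symmetric vacuum slice, with metric $d\rho^2/\chi+\rho^2d\Omega_k^2$, equality in (\ref{key}) is the Hamiltonian constraint, and the momentum constraint is trivial. Any profile $u(s)$ for which the solution $y$ stays positive thus provides vacuum initial data.

\section{The static solutions and their energy}

A static metric may be written in the two frames as
\begin{equation}
g=-e^{2\alpha}B\,dt^2+\frac{dr^2}{B}+r^2d\Omega_k^2\,,\qquad
\tilde g=-N^2\chi\,dt^2+\frac{d\rho^2}{\chi}+\rho^2d\Omega_k^2\,,
\label{static}
\end{equation}
with $\chi=\phi^{-2/n}B\,(d\rho/dr)^2$ and $N=\phi^{2/n}e^\alpha/|d\rho/dr|$. In vacuum $\rho$ cannot be constant on an interval, since by Eq.~(\ref{ray}) $\psi$, and hence $r$, would be constant too. Where $d\rho/dr\neq0$ the vacuum equations are
\begin{gather}
\dot N=N\dot\psi^2\,,\qquad \dot\chi=\bar k-\rho^2U-(n-1+\dot\psi^2)\chi\,,\label{s1}\\
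\chi\ddot\psi+(\bar k-\rho^2U)\,\dot\psi=\frac12\rho^2U'(\psi)\,.\label{s2}
\end{gather}

Suppose that two solutions have the same $R(r)$ but different $B(r)$. They share the function $\psi(s)$, so $\chi_1-\chi_2$ solves a homogeneous linear equation of first order and never vanishes. Subtracting the two copies of Eq.~(\ref{s2}) gives $\ddot\psi=0$. Thus $\psi=\psi_0+as$, which fixes the constants in (\ref{def}), and the solutions have $u=0$. Since $\rho$ is then a power of $r$, the derivative $d\rho/dr$ vanishes nowhere. Eq.~(\ref{s2}) no longer contains $\chi$ and becomes a condition on the model,
\begin{equation}
U'+2aU=2a\bar k\,\rho^{-2}\qquad\text{at }\ \psi=\psi_0+as\,.
\label{cond}
\end{equation}
When it holds, Eqs.~(\ref{s1}) are solved by
\begin{equation}
N=N_0\,\rho^{a^2}\,,\qquad \chi=\frac{M(\rho)-C}{\rho^{\omega^2}}\,,\qquad \dot M=\rho^{\omega^2}Q_0\,,\qquad Q_0(\rho)=Q(0,\rho)\,,
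\label{sol}
\end{equation}
with $C$ arbitrary. As in Ref.~\cite{CGSZ}, the normalization $N_0$ of time is the same for all $C$.

A black hole horizon is a root of $M(\rho_H)=C$ with $Q_0(\rho_H)>0$. Its temperature is
\begin{equation}
T_K=\frac{e^\alpha}{4\pi}\left|\frac{dB}{dr}\right|_H=\frac{N}{4\pi}\frac{d\chi}{d\rho}\Big\vert_H=\frac{N_0}{4\pi}\rho_H^{a^2-1}Q_0(\rho_H)\,.
\end{equation}
It follows that $T_K\,dS_W=\varepsilon\,dM(\rho_H)=\varepsilon\,dC$, where $\varepsilon=n\Omega_kN_0/16\pi G$. Denoting by $B_0$ the function $B$ for $C=0$, we obtain
\begin{equation}
E_K=\varepsilon\,C=\frac{\Omega_k}{16\pi G}\,e^{\alpha}\left|\frac{d(r^nF')}{dr}\right|(B_0-B)\,.
\label{EK}
\end{equation}
Therefore {\em the proposal of Ref.~\cite{CGSZ} is valid for every family of static black holes with a common $R(r)$.} It remains to solve Eq.~(\ref{cond}).

\subsection{The constant curvature case}

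For $a=0$ the condition is $U'(\psi_0)=0$, and (\ref{sol}) is the Schwarzschild-(anti-)de Sitter family. The potential is unconstrained away from $\psi_0$. This is the setting of Refs.~\cite{Folk,EN,HY}, to which we refer, and from now on $a\neq0$.

\subsection{The non constant curvature case}

Now $\rho^{-2}=e^{-2(\psi-\psi_0)/a}$ in Eq.~(\ref{cond}), whose general solution is
\begin{equation}
U=-\frac{\bar k\,a^2}{1-a^2}\,e^{-2(\psi-\psi_0)/a}-\lambda\,e^{-2a(\psi-\psi_0)}\,,
\label{U}
\end{equation}
or $U=[2a\bar k(\psi-\psi_0)+\bar k-\lambda]\,e^{-2a(\psi-\psi_0)}$ if $a^2=1$. This holds on the range of $\psi$ covered by the solution, and we take it as the definition of the model for all $\psi$. Writing $\phi\propto r^{-2\delta}$ on the solution, one has, for $a^2\neq1$,
\begin{equation}
a=-\frac{2\delta\sqrt{n+1}}{n-2\delta}\,,\qquad RF'-F=c_1\,(F')^{1+1/\delta}+c_2\,(F')^{(n+2+2\delta)/(n-2\delta)}\,,
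\label{models}
\end{equation}
with $c_1\propto k$ and $c_2\propto\lambda$. Black holes with such Liouville potentials, and their masses, are well known in dilaton gravity \cite{CHM,CJS}, and $F(R)$ versions appear in Refs.~\cite{CB,SZ}. The argument above shows that the class contains nothing else.

The property of these models which we need is that $Q$ separates. With $b=(1-a^2)/a$, substitution in (\ref{def}) gives
\begin{equation}
Q=Q_0(\rho)+\bar k\,P(u)\,,\qquad P(u)=2a\int_0^u\left(e^{2ax}-e^{-2bx}\right)dx\,,
\label{sep}
\end{equation}
\begin{equation}
Q_0=\frac{\bar k}{1-a^2}+\lambda\rho^{2-2a^2}\quad(a^2\neq1)\,,\qquad Q_0=\lambda-2\bar k\,s\quad(a^2=1)\,.
\label{Q0}
\end{equation}
The derivative $P'=2ae^{-2bu}(e^{2u/a}-1)$ has the sign of $u$. Hence $P>0$ for $u\neq0$, and $P=2u^2+O(u^3)$.

\section{The quasi-local energy and topological black holes}

On any symmetric space-time of these models, static or not, we define
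\begin{equation}
E=\varepsilon\left[M(\rho)-\rho^{\omega^2}e^{2au}\chi\right].
\label{E}
\end{equation}
This is a scalar on the normal space, built from $r$, $F'(R)$ and their first derivatives. On the solutions (\ref{sol}) it equals $E_K$ at every radius. On a marginal surface it equals
\begin{equation}
E_K(S_W)\equiv\varepsilon\, M(\rho_H)\,,
\end{equation}
the energy of the static solution with the same entropy. From Eqs.~(\ref{dy}) and (\ref{sep}) one obtains the balance law
\begin{equation}
\partial_\pm E=\varepsilon\rho^{\omega^2}\left[-\bar k\,P(u)\,\partial_\pm s+y\frac{(\partial_\pm u)^2}{\partial_\pm s}+e^{2au}J_\pm\right],
\label{balance}
\end{equation}
with no integrability condition. Along an exterior curve,
\begin{equation}
\dot E\geq\varepsilon\rho^{\omega^2}\left[y\,\dot u^2-\bar k\,P(u)\right],
\label{Edot}
\end{equation}
with equality for time-symmetric vacuum data.

Energies should be compared at equal boundary values of the field. We therefore say that a model satisfies the {\em Penrose inequality} if
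\begin{equation}
E\geq E_K(S_W)
\label{PI}
\end{equation}
at every point with $u=0$ of every exterior curve, $S_W$ being the entropy of the initial marginal surface. This covers all configurations which coincide with a solution (\ref{sol}) outside some radius, and for them $E$ is simply the energy $\varepsilon C$ of that solution. We shall also consider curves which reach $\rho=\infty$ with
\begin{equation}
\rho^{\omega^2}u^2\to0\,.
\label{fall}
\end{equation}

For $k\leq0$ both terms in (\ref{Edot}) are non negative. As a result, {\em for flat and hyperbolic horizons, and for all $a$ and $\lambda$, the energy $E$ does not decrease along exterior curves, and (\ref{PI}) holds at all their points.} Equality at a point with $u=0$, or in the limit (\ref{fall}), forces $\dot u=0$. Then $u=0$ on the curve and $\chi$ is given by (\ref{sol}).

\section{Spherical black holes}

For $k=1$ the two terms in (\ref{Edot}) compete, and $E$ is not monotonic. The equations are invariant under $(a,u)\to(-a,-u)$, so we take $a>0$. In the first two Subsections we assume $a<1$ and $\lambda\geq0$. Then $b>0$ and
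\begin{equation}
Q=\omega^2c\,q(u)+\lambda\rho^{2-2a^2}\,,\qquad M=\rho^{\omega^2}\left[c+A(\rho)\right],
\end{equation}
where
\begin{equation}
q(u)=\frac{b\,e^{2au}+a\,e^{-2bu}}{a+b}\geq1\,,\qquad c=\frac{n-1}{(1-a^2)\,\omega^2}\,,\qquad A=\frac{\lambda\rho^{2-2a^2}}{n+1-a^2}\,.
\end{equation}
We call superpotential a positive, locally Lipschitz function $W$ on the real line such that
\begin{equation}
W(0)=1\,,\qquad W'^2\leq\omega^2\left(W^2-q\right)\quad\text{almost everywhere}.
\label{sup}
\end{equation}
It is proved in Appendix I that a superpotential exists if and only if $a^2\geq a_*^2$, with $a_*$ given in (\ref{main}). In that case one may take
\begin{equation}
W=\frac{\omega\,e^{\mu|u|}+\mu\,e^{-\omega|u|}}{\omega+\mu}\,,\qquad \mu=\frac12\left(\omega+\sqrt{\omega^2-8ab}\right).
\label{W}
\end{equation}
This function is $C^2$, and $W'$ vanishes only at $u=0$.

\subsection{The case $a^2\geq a_*^2$}

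For $0<\xi\leq\rho$ put $f=1-(\xi/\rho)^{\omega^2}$ and
\begin{equation}
Y(u,s,\xi)=c\,W(u)^2f+A(\rho)\left[1-(\xi/\rho)^{n+1-a^2}\right].
\end{equation}
One has $\partial_\xi Y<0$, $Y=0$ at $\xi=\rho$, and
\begin{equation}
\partial_sY+\omega^2Y=\omega^2c\,W^2+\lambda\rho^{2-2a^2}\,.
\end{equation}
Along an exterior curve we define $\xi(s)$ by $y=Y$, so that $\xi=\rho_H$ initially. Using Eq.~(\ref{key}), and then (\ref{sup}) together with $y\geq cW^2f$, we find
\begin{align}
-\partial_\xi Y\,\dot\xi&=\partial_sY+\partial_uY\,\dot u-\dot y
\;\geq\;\omega^2c\,(W^2-q)+2cfWW'\dot u+y\,\dot u^2\nonumber\\
&\geq c\left[(1-f)\,W'^2+f\,(W'+W\dot u)^2\right]\geq0\,.
\label{mono}
\end{align}
Thus $\xi$ does not decrease. In particular it stays away from zero and is defined on the whole curve. The definition (\ref{E}) gives
\begin{equation}
E=\varepsilon M(\xi)-\varepsilon c\,(W^2-1)\left(\rho^{\omega^2}-\xi^{\omega^2}\right).
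\end{equation}
The last term vanishes where $u=0$. It tends to zero under (\ref{fall}), because $W=1+O(u^2)$. Since $M$ is increasing and $\xi\geq\rho_H$, {\em the inequality (\ref{PI}) holds at every point with $u=0$. On a curve obeying (\ref{fall}), $E$ has a limit, possibly $+\infty$, which satisfies it too.}

If equality holds, $\xi$ is constant. As $f<1$, Eq.~(\ref{mono}) then gives $W'=0$. Hence $u=0$ on the curve and $\chi$ is that of the static black hole.

\subsection{The case $a^2<a_*^2$}

Consider piecewise smooth profiles $u(s)$, $0\leq s\leq L$, with $u(0)=0$ and $L$ arbitrary, and for each of them solve
\begin{equation}
\dot v=\omega^2q(u)-(\omega^2+\dot u^2)\,v\,,\qquad v(0)=0\,.
\end{equation}
Let $Z(x)\in(0,\infty]$ be the supremum of $v(L)$ over the profiles with $u(L)=x$. The profiles $u\equiv0$ show that $Z(0)\geq1$. Appending a segment of slope $p$ and length $\ell$ to a profile, we obtain
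\begin{equation}
Z(x+p\ell)\geq e^{-(\omega^2+p^2)\ell}Z(x)+\omega^2\int_0^\ell e^{-(\omega^2+p^2)(\ell-\ell')}q(x+p\ell')\,d\ell'\,.
\label{dp}
\end{equation}
The choice $p=\pm\omega$ gives $Z(x')\geq e^{-2\omega|x-x'|}Z(x)$ for all $x,x'$.

Suppose that $Z(0)=1$. Then $Z$ is finite and locally Lipschitz. At a point of differentiability, the first order in $\ell$ of (\ref{dp}) reads
\begin{equation}
pZ'+(\omega^2+p^2)Z\geq\omega^2q\,.
\end{equation}
With $p=-Z'/2Z$ this says that $\sqrt Z$ is a superpotential, contrary to Appendix I. Hence $Z(0)>1$, and there is a profile with $u(0)=u(L)=0$ and $v(L)=1+\eta$, $\eta>0$. Since $v(L)$ is continuous in the $H^1$ norm of $u$, the profile can be chosen smooth and zero near its ends.

Now fix $\rho_H$, translate this profile so that it starts at some $s_1\geq\ln\rho_H$, and set $u=0$ elsewhere. Solve (\ref{key}) as an equality, with $y(\rho_H)=0$. Since $Q>0$, the zero at $\rho_H$ is simple and $y>0$ beyond it, so we have time-symmetric vacuum data with an untrapped exterior. By linear comparison, $y\geq cv$ along the translated profile. For $\rho\geq\rho_2=e^{s_1+L}$ the data are a slice of the static solution (\ref{sol}), with
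\begin{equation}
E=\varepsilon C\leq-\varepsilon\rho_2^{\omega^2}\left[c\,\eta-A(\rho_2)\right].
\end{equation}
For $\lambda=0$ we let $s_1\to\infty$, and conclude that {\em the energy is unbounded from below at every fixed entropy.} For $\lambda>0$ we take $s_1=\ln\rho_H$. Since $A\to0$ as $\rho\to0$, {\em every sufficiently small entropy admits data of negative energy.} In both cases (\ref{PI}) fails.

\subsection{The case of a cosmological horizon}

It remains to consider $\lambda<0$ or $a\geq1$. By Eq.~(\ref{Q0}), $M\to-\infty$ at large $\rho$. Thus, for any black hole of the family, $y_0=\rho^{-\omega^2}[M(\rho)-M(\rho_H)]$ has a next zero, at $s=s_c$.

Take time-symmetric data with $y(\rho_H)=0$ and $u=z\,\zeta(s)$, where $z$ is a small number and $\zeta$ is smooth and vanishes near $s_c$. Since $Q_0(\rho_H)>0$, for small $z$ the function $y$ stays positive up to the end of the support of $\zeta$. At that point $u=0$, and Eq.~(\ref{Edot}) gives
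\begin{equation}
E-E_K(S_W)=\varepsilon z^2\int\rho^{\omega^2}\left[y_0\,\dot\zeta^2-2(n-1)\,\zeta^2\right]ds+O(z^3)\,.
\label{second}
\end{equation}
Let $\zeta$ be a smoothing of the function which equals $1$ for $s_c-s\geq d$, vanishes for $s_c-s\leq d^2$, and is linear in $\ln(s_c-s)$ in between. As $y_0=O(s_c-s)$, the first term of the integral is $O(1/|\ln d|)$ for $d\to0$, while the second tends to a negative constant. Hence (\ref{PI}) fails for every such black hole.

Collecting the three cases, we have shown that {\em a model (\ref{U}) with spherical black holes satisfies the Penrose inequality if and only if the conditions (\ref{main}) hold.}

\section{The Clifton-Barrow solution}

Let $D=4$ and
\begin{equation}
F(R)=\frac{R\,|GR|^\delta}{1+\delta}\,,\qquad\delta\neq0,\pm1\,,
\end{equation}
on the half-line of $R$ which contains the solution. The constant factor is chosen so that $F'>0$, and $F'$ takes all positive values. This is the model (\ref{models}) with $k=1$, $\lambda=0$ and
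\begin{equation}
a^2=\frac{3\delta^2}{(1-\delta)^2}\,.
\end{equation}
The solution (\ref{sol}) is that of Clifton and Barrow \cite{CB}. It has a static exterior when $a^2<1$, and Eq.~(\ref{EK}) reproduces the energy found in Ref.~\cite{CGSZ}, up to the constant factor in $F$. The inequality (\ref{PI}) reads
\begin{equation}
E\geq\frac{N_0}{2G\,(1-a^4)}\left(\frac{GS_W}{\pi}\right)^{(1+a^2)/2}.
\end{equation}
It holds if and only if $a^2\geq4/5$, that is $11\delta^2+8\delta-4\geq0$. Explicitly,
\begin{equation}
-\frac{1+\sqrt3}{2}<\delta\leq-\frac{4+2\sqrt{15}}{11}\qquad\text{or}\qquad
\frac{2\sqrt{15}-4}{11}\leq\delta<\frac{\sqrt3-1}{2}\,.
\end{equation}
In Ref.~\cite{CGSZ} the range $-1<\delta<0$ was selected by requiring positive entropy and real temperature. There $a^2<3/4$, so in that whole range the energy is unbounded from below.

The critical value cannot be found by perturbation theory. In units with $\rho_H=1$ one has $\rho^{\omega^2}y_0=c\,(e^{\omega^2s}-1)$ in Eq.~(\ref{second}). For $\zeta$ vanishing at large $s$, the identity $\omega^2\int_0^\infty e^{\omega^2s}\zeta^2ds=-2\int_0^\infty(e^{\omega^2s}-1)\zeta\dot\zeta\,ds$ and the Schwarz inequality give
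\begin{equation}
\int_0^\infty(e^{\omega^2s}-1)\,\dot\zeta^2\,ds\geq\frac{\omega^4}{4}\int_0^\infty e^{\omega^2s}\zeta^2\,ds\,.
\end{equation}
The second variation is therefore positive when $\omega^2>8(1-a^2)$, that is $a^2>7/9$, or $20\delta^2+14\delta-7>0$. This is also where the static modes of Refs.~\cite{CB,Clifton} cease to oscillate. For $7/9<a^2<4/5$ the second variation of the energy is positive, and yet the energy has no lower bound.

A check of (\ref{main}) in higher dimensions comes from Kaluza-Klein reduction. For $\lambda=0$ and $a^2=m/(m+n)$, with integer $m\geq2$, the Einstein frame model is vacuum GR reduced on $S^m$, and the black hole has horizon $S^n\times S^m$. Condition (\ref{main}) becomes: $n+m\geq10$, or $n+m=9$ with $n,m\geq3$. This is symmetric in $n$ and $m$, although the derivation is not. It excludes the products with $n+m\leq8$, which are known to be linearly unstable \cite{GH,HHS}, and in addition only $S^2\times S^7$. Equality $a=a_*$ occurs for the pairs $(2,8)$ and $(3,6)$, for which the Ricci-flat equations have explicit superpotentials \cite{DW}, and for $(4,5)$.

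\section{$1/R$ Model}

The four-dimensional model $F=-\gamma\,(1/R-h^2/6)$, with $\gamma,h>0$, has the solution \cite{SZ}
\begin{equation}
e^{\alpha}=\sqrt{\frac{r}{r_0}}\,,\qquad B=\frac47\left(1-\frac{7r}{6h}+\frac{\hat C}{r^{7/2}}\right),\qquad R=\frac{6}{hr}\,.
\end{equation}
Here $V=2\sqrt{\gamma\phi}-\gamma h^2/6$, which is (\ref{models}) with $\delta=-1$, $a^2=3/4$ and $\lambda<0$. Since $F'=\gamma h^2r^2/36$, Eq.~(\ref{EK}) gives
\begin{equation}
E_K=-\frac{\gamma h^2}{63\,G\sqrt{r_0}}\,\hat C\,.
\end{equation}
This agrees with Ref.~\cite{CGSZ} except for the sign. That work takes $\hat C>0$ and uses the modulus of the surface gravity, but for $\hat C>0$ the only root of $B$ has $dB/dr<0$ and is a cosmological horizon. Black holes occur for small negative $\hat C$ and have positive energy. By Section 5.3, none of them minimizes the energy at fixed entropy.

\section{Conclusions}

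We have determined all families of static $F(R)$ black holes whose Ricci scalar is independent of the constant of integration, and proved for them the identification of the energy proposed in Ref.~\cite{CGSZ}. For non constant curvature, this energy is the static value of the quasi-local quantity (\ref{E}). It is the least energy compatible with the Wald entropy for all flat and hyperbolic horizons, and for spherical ones exactly under the conditions (\ref{main}). In the same cases no other static symmetric black hole has the fall-off (\ref{fall}), as shown in Appendix II. The First Law alone does not distinguish these models from those in which the energy is unbounded from below.

The proofs of (\ref{PI}) use the potential only through the upper bound (\ref{key}). They therefore apply, with the same $E$, to any $F(R)$ whose potential $U$ lies above that of one of the models satisfying (\ref{PI}), even if no exact solution is known. All our results assume spherical, flat or hyperbolic symmetry. Whether the critical value is the same without symmetry, and how the negative energy data evolve, are open questions.

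\section{Appendix I: the Superpotential}

Let $0<a<1$. We show that (\ref{sup}) has a solution if and only if
\begin{equation}
\omega^2\geq8ab\qquad\text{and}\qquad\mu\geq\max(a,b)\,,
\label{crit}
\end{equation}
with $\mu$ as in (\ref{W}). The reflection $u\to-u$ exchanges $a$ and $b$ in $q$. It is thus enough to work on $u\geq0$, with $\mu\geq a$ as the second condition. When $\mu$ is real we put $\nu=ab/\mu$, so that $\omega=\mu+2\nu$ and $\mu\geq\sqrt{2ab}$.

Assume first that the conditions hold. The function (\ref{W}) satisfies
\begin{equation}
W'^2=\omega^2\left(W^2-\tilde q\right),\qquad \tilde q=\frac{\nu\,e^{2\mu u}+\mu\,e^{-2\nu u}}{\mu+\nu}\,.
\label{exact}
\end{equation}
Let $\Delta=\tilde q-q$. From $q'=2a(q-e^{-2bu})$ and $\tilde q'=2\mu(\tilde q-e^{-2\nu u})$ we get
\begin{equation}
\Delta'-2\mu\Delta=2\mu\left[\left(1-\frac a\mu\right)q+\frac a\mu\,e^{-2bu}-e^{-2abu/\mu}\right]\geq0\,,
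\label{Delta}
\end{equation}
because $q\geq1$ and the exponential is convex. As $\Delta(0)=0$, we have $\Delta\geq0$, and $W$ is a superpotential.

Conversely, let $W$ be any superpotential. From $q\geq1$ it follows that $W\geq1$ and $W'\leq\omega\sqrt{W^2-1}$, so that $W\leq\cosh\omega u$. Hence
\begin{equation}
\beta=\limsup_{u\to0^+}\frac{2(W-1)}{u^2}
\end{equation}
is finite. Since $q=1+2ab\,u^2+O(u^3)$, we have $0\leq W^2-q\leq(\beta-2ab+o(1))\,u^2$. Integrating (\ref{sup}) then gives $\beta\leq\omega\sqrt{\beta-2ab}$. This quadratic inequality requires $\omega^2\geq8ab$ and $\beta\leq\omega\mu$.

Suppose that $\mu<a$. The function $x+2ab/x$ increases for $x\geq\sqrt{2ab}$, so $\omega<\omega_1\equiv a+2b$. The function
\begin{equation}
W_1=\frac{\omega_1e^{au}+a\,e^{-\omega_1u}}{\omega_1+a}
\end{equation}
satisfies $W_1'=\omega_1\sqrt{W_1^2-q}$ and $W_1''(0)=a\omega_1>\beta$. Thus $W_1>W$ for small $u>0$, and as long as this is so,
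\begin{equation}
(W_1-W)'\geq\omega_1\left(\sqrt{W_1^2-q}-\sqrt{W^2-q}\right)\geq\omega_1\,(W_1-W)\,.
\end{equation}
The difference therefore grows at least as $e^{\omega_1u}$. This is impossible, because $W>0$ and $W_1=O(e^{au})$. The criterion (\ref{crit}) is proved.

If $b/2\leq a\leq2b$, then $\max(a,b)\leq\sqrt{2ab}$ and the second condition in (\ref{crit}) follows from the first. Otherwise the two conditions amount to $\omega\geq a+2b$ for $a\geq2b$, and to $\omega\geq b+2a$ for $b\geq2a$. A similar alternative between a linear and a non linear threshold is familiar from the minimal speed of travelling fronts \cite{HR}. Inserting $\omega^2=n-1+a^2$ and $b=(1-a^2)/a$, the criterion becomes
\begin{equation}
\begin{aligned}
(n+3)\,a^2&\geq4&&\text{if }\ 2/3\leq a^2<1\,,\\
9\,a^2&\geq9-n\quad&&\text{if }\ 1/3\leq a^2\leq2/3\,,\\
(n-3)\,a^2&\geq1&&\text{if }\ 0<a^2\leq1/3\,.
\end{aligned}
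\end{equation}
For $n=2$ only the first line can be satisfied, and it gives $a^2\geq4/5$. For $3\leq n\leq6$ the first line always holds, the third adds no further values, and the second gives $a^2\geq(9-n)/9$. For $n\geq6$ the first two lines always hold, and the third gives $a^2\geq1/(n-3)$. These are the values of $a_*^2$ in (\ref{main}).

\section{Appendix II: Uniqueness of the Static Solution}

Consider a static vacuum solution (\ref{static}) on $\rho_H\leq\rho<\infty$, regular at a simple zero $\rho_H$ of $\chi$, with $\chi>0$ outside and with the fall-off (\ref{fall}). We show that if $k\leq0$, or if $k=1$ and (\ref{main}) holds, then $u\equiv0$, so that the solution is (\ref{sol}).

Let $\Theta=\rho^{\omega^2}\exp\int_{\ln\rho_H}^s\dot u^2\,ds$. Eq.~(\ref{s2}) is equivalent to $y\ddot u+Q\dot u=-\frac12\partial_uQ$, and (\ref{key}) is an equality. Hence
\begin{equation}
\frac{d}{ds}(\Theta y)=\Theta Q\,,\qquad \frac{d}{ds}(\Theta y\,\dot u)=-\frac12\Theta\,\partial_uQ=-\frac{\bar k}{2}\Theta P'(u)\,.
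\label{st}
\end{equation}
Since $y$ has a simple zero, near the horizon $|\dot u(s)|$ is bounded by a constant times the maximum of $|u|$ on $[\ln\rho_H,s]$. Thus $u(\rho_H)=0$ implies $u\equiv0$. Suppose then that $u(\rho_H)>0$, the other sign being treated in the same way. For $k\leq0$, Eq.~(\ref{st}) gives $\dot u\geq0$, which contradicts (\ref{fall}).

For $k=1$ put $w=W'/W$, with $W$ given by (\ref{W}). For $u>0$ one has $0<w<\mu$ and $w'=(\mu-w)(\omega+w)$, so that $0<w'\leq\mu\omega<\omega^2$. Differentiating (\ref{exact}), and using $\Delta'\geq2w\Delta$ from (\ref{Delta}), we find
\begin{equation}
W^2ww'=\omega^2\left(w\tilde q-\tfrac12\tilde q'\right)\leq\omega^2\left(wq-\tfrac12q'\right).
\end{equation}
Moreover $Aw'\leq\lambda\rho^{2-2a^2}$, and $y<cW^2+A$ by Section 5.1. Together these give $y\,ww'<Qw-\frac12\partial_uQ$. The quantity $X=\Theta y\,(\dot u+w)$ vanishes on the horizon and, while $u>0$, satisfies
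\begin{equation}
\dot X=w'X+\Theta\left(Qw-\tfrac12\partial_uQ-y\,ww'\right)>w'X\,.
\label{X}
\end{equation}
So $X>0$, and with (\ref{st}) we have $-\mu\omega u<\dot u<0$. In particular $u$ never reaches zero. By (\ref{fall}), $w'-\mu\omega=O(u)$ is integrable in $s$, and (\ref{X}) shows that $X$ grows at least as $\rho^{\mu\omega}$, where $\mu\omega\geq\omega^2/2$.

On the other hand $\dot u^2$ is integrable, so $\Theta$ is comparable to $\rho^{\omega^2}$. By the first of Eqs.~(\ref{st}), $y$ is comparable to $\rho^j$ at large $\rho$, with $j=2-2a^2$ if $\lambda>0$ and $j=0$ if $\lambda=0$. The second equation and (\ref{fall}) give $\Theta y\,\dot u=o(\rho^{\omega^2/2})$. Hence $\dot u$, and by integration from infinity also $u$, is $o(\rho^{-j-\omega^2/2})$. Then $X<\Theta y\,w=o(\rho^{\omega^2/2})$, which is a contradiction.

\end{document}
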